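\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\e{\varepsilon}
\def\p{\partial}
\def\D{{\cal D}}
\def\om{\omega}
\def\qed{\hfill$\Box$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title{The hierarchy of combined effects in the general theory
for one dimensional nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lifespan of small compactly supported solutions of fully nonlinear wave equations in one space dimension. The general theory divides the data into two classes, according to whether the total integral of the initial speed vanishes, and the combined effect occurs in the second class. We show that these classes are the beginning of an infinite hierarchy, each member of which has its own lifespan exponent. In the whole range of nonlinear terms in which a combined effect is possible, and for all data on a finite level of the hierarchy, we determine the limit of the rescaled lifespan. The limit is finite unless the potential term is defocusing. No positivity of the data or of the nonlinear term is assumed. Our lower bounds contain the general theory of Li, Yu and Zhou and its improvement by Takamatsu, and are strictly better in infinitely many cases.
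\end{abstract}

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{IVP}
\left\{\begin{array}{ll}
u_{tt}-u_{xx}=H(u,u_t,u_x,u_{tx},u_{xx})&\mbox{in }\R\times(0,T),\\
u(x,0)=\e f(x),\ u_t(x,0)=\e g(x),&x\in\R,
\end{array}\right.
\end{equation}
where $f,g\in C_0^\infty(\R)$, $\e>0$ is small, and $H(\lambda)=O(|\lambda|^2)$ is an arbitrary smooth function near the origin of $\R^5$. Since $H$ is prescribed only there, the lifespan $T(\e)$ means the maximal time for which a smooth solution exists and stays, with its derivatives up to second order, in a fixed small neighborhood of zero.

Our results are expressed by three numbers. Let $r$ be the order of vanishing of $H(u,0,0,0,0)$. If $r$ is finite, we write
\[
H(u,0,0,0,0)=4au^r+O(u^{r+1}),\qquad a\neq0 .
\]
Let $m$ be the order of vanishing of $H$ on travelling waves, that is, the smaller of the orders of the two functions $H(U,v,\mp v,\mp z,z)$ at $(U,v,z)=0$. Thus $2\le m\le r\le\infty$, and null forms do not affect $m$. The third number $k\in\{0,1,\dots,\infty\}$, the {\it level} of the data, is the index of the first non-zero term in an explicit sequence of integrals defined in Section 2. We have $k=0$ exactly when $\int g\,dx\ne0$. Set
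\begin{equation}\label{kappa}
\kappa_k:=\frac{(r-1)\{1+k(m-1)\}}{2+k(r-1)} .
\end{equation}
For $m<\infty$ and all data, we prove that
\begin{align}
&\lim_{\e\to0}\e^{\kappa_k}T(\e)=\tau_*&&\mbox{if }r<2m-1\mbox{ and }k<\infty,\label{main1}\\
&T(\e)\ge c\e^{-(m-1)}&&\mbox{otherwise}.\label{main2}
\end{align}
Here $\tau_*>0$ is the blow-up time of an explicit Goursat problem. It is finite except when $r$ is odd and $a<0$. For $r<2m-1$, the exponents $\kappa_k$ increase strictly from $(r-1)/2$ to $m-1$. We also show that (\ref{main2}) is sharp for semilinear and quasilinear equations under a non-degeneracy condition.

A typical example is
\begin{equation}\label{example}
u_{tt}-u_{xx}=u_t^3+u^4 .
\end{equation}
Here $k$ is the least $j\ge0$ for which the two integrals $\int(g\pm f')^{2j+1}dx$ are not both zero. Every level occurs, and the lifespan exponents of non-trivial data are exactly
\[
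\frac32,\quad\frac95,\quad\frac{15}8,\quad\frac{21}{11},\quad\dots,\quad\frac{3(2k+1)}{3k+2},\quad\dots,\quad\mbox{and}\quad2 .
\]
Even the equation $u_{tt}-u_{xx}=u^3$ has infinitely many lifespan exponents.

Let us recall what has been known. Suppose that $H(\lambda)=O(|\lambda|^{1+\alpha})$ and $H(u,0,0,0,0)=O(|u|^{1+\beta_0})$ with $\beta_0\ge\alpha$. The general theory states that
\begin{equation}\label{general}
T(\e)\ge\left\{\begin{array}{ll}
c\e^{-\min\{\alpha,\beta_0/2\}}&\mbox{for all data},\\
c\e^{-\min\{\alpha,(\alpha+1)\beta_0/(\beta_0+2)\}}&\mbox{if }\int g\,dx=0 .
\end{array}\right.
\end{equation}
This is due to Li, Yu and Zhou \cite{LYZ}, except for the second line with $\alpha<\beta_0<2\alpha$, which is due to Takamatsu \cite{Takamatsu}. His improvement was motivated by the combined effect of two nonlinear terms. This effect was discovered in higher dimensions by Han and Zhou \cite{HZ}, in connection with a lower bound of Katayama \cite{Katayama}. In one dimension it was found by Morisawa, Sasaki and Takamura \cite{MST} for $|u_t|^p+|u|^r$, and by Kido, Sasaki, Takamatsu and Takamura \cite{KSTT} for $|u_t|^p|u|^q+|u|^r$. The optimality of (\ref{general}) rests on these non-negative models and on those of Zhou \cite{Zhou92,Zhou01}; see the survey of Takamura \cite{Takamura}. Such models show that the exponents cannot be raised for the whole class with given $(\alpha,\beta_0)$, but they do not give the lifespan for a given $H$ and given data. They reach only the levels $k=0,1$.

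The mechanism behind (\ref{kappa}) is as follows. The two outgoing pulses change their shapes in the slow time $s\sim\e^{m-1}t$. Behind them they leave a wave of height $\e s^k$. The term $u^r$ acts on this wave when $(\e s^k)^{r-1}t^2\sim1$, which gives $t\sim\e^{-\kappa_k}$. The known combined effect is the case $k=1$.

Several ideas are taken from earlier work. The equation for the pulses is H\"ormander's asymptotic equation \cite{Hormander}. Limit formulas obtained by rescaling go back to Lindblad \cite{Lindblad}. For particular one dimensional models, limit formulas on the scale of (\ref{main2}) were recently proved by Kaabi \cite{Kaabi} and by Sugiyama and Yamanoi \cite{SY}. Weights in the two characteristic variables were used for global existence under the null condition by Luli, Yang and Yu \cite{LYY} and by Zha \cite{Zha}. Our blow-up argument refines the monotonicity in cones used by Caffarelli and Friedman \cite{CF}, and at one point it relies on a theorem of Merle and Zaag \cite{MZ07}. The sharpness of (\ref{main2}) for quasilinear equations follows the classical argument of Lax \cite{Lax} and John \cite{John74}; see also \cite{LZK,HT}.

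The plan of the paper is the following. Section 2 defines the level, divides the results into four theorems, and compares them with (\ref{general}). Sections 3 and 4 prove the lower bounds by means of one a priori estimate, which is established in Section 5. Section 6 proves the upper bounds, and Section 7 treats the examples. The Appendix constructs the pulses for $k=\infty$.

\section{Preliminaries and main results}

We assume that $f$ and $g$ are supported in $[-R,R]$ with $R>0$. Put
\[
\xi=t+x,\quad\eta=t-x,\quad\p=(\p_\xi,\p_\eta),\quad
(p,q,P,Q)=(u_\xi,u_\eta,u_{\xi\xi},u_{\eta\eta}).
\]
For a fixed small $\rho>0$, the lifespan $T(\e)$ is the supremum of those $T$ for which (\ref{IVP}) has a solution $u\in C^\infty(\R\times[0,T])$ satisfying
\begin{equation}\label{rho}
|\p^\nu u|\le\rho\qquad(|\nu|\le2).
\end{equation}
We use the following standard facts \cite{Hormander,John90}. The solution is unique and is supported in $\{|x|\le t+R\}=\{\xi,\eta\ge-R\}$. It can be continued as long as (\ref{rho}) holds with a smaller constant and its third derivatives are bounded. On every bounded time interval,
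\begin{equation}\label{short}
u=\e\{\phi_0^+(\eta)+\phi_0^-(\xi)-G\}+O(\e^2)
\end{equation}
together with all derivatives, where $G:=\frac12\int_\R g\,dx$ and
\[
\phi_0^+(y):=\frac12f(-y)+\frac12\int_{-y}^\infty g\,dx,\qquad
\phi_0^-(y):=\frac12f(y)+\frac12\int_{-\infty}^yg\,dx .
\]
Note that $\phi_0^\pm(y)=0$ for $y\le-R$ and $\phi_0^\pm(y)=G$ for $y\ge R$.

We have $u_{tt}-u_{xx}=4u_{\xi\eta}$ and $u_{xx}=P+Q-2u_{\xi\eta}$. By the implicit function theorem, the equation is equivalent to
\begin{equation}\label{null}
u_{\xi\eta}=F(u,p,q,P,Q)=:F[u],
\end{equation}
where $4F$ is $H(u,p+q,p-q,P-Q,P+Q)$ multiplied by a smooth factor equal to $1$ at the origin. Let $B_\pm(U,v,z)$ be the homogeneous Taylor polynomial of degree $m$ of $\frac14H(U,v,\mp v,\mp z,z)$. Then $B_+$ and $B_-$ are also the terms of degree $m$ of $F(U,0,v,0,z)$ and $F(U,v,0,z,0)$.

Put $V(u):=F(u,0,0,0,0)=au^r+O(u^{r+1})$. By Taylor's formula, $F-V$ is a finite sum of smooth functions multiplied by monomials of the following two types:
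\begin{itemize}
\item[(N)] the product of one of $p,P$ with one of $q,Q$;
\item[(M)] a monomial of degree $m$ which contains at least one of $p,q,P,Q$.
\end{itemize}

The characteristic vector fields of (\ref{null}) are
\[
\D_1:=\p_\xi-e_1\p_\eta,\qquad\D_2:=\p_\eta-e_2\p_\xi,
\]
where $e_1:=F_Q/\mu$, $e_2:=F_P/\mu$ and $\mu:=(1+\sqrt{1-4F_PF_Q})/2$ are evaluated on the solution. We take $\rho$ so small that $|e_i|\le1/10$. Set ${\cal L}\psi:=\psi_{\xi\eta}-F_P\psi_{\xi\xi}-F_Q\psi_{\eta\eta}$. Since $\mu(1+e_1e_2)=1$, we have
\begin{equation}\label{factor}
\D_2\D_1\psi=\mu^{-1}{\cal L}\psi-(\D_2e_1)\psi_\eta,\qquad
\D_1\D_2\psi=\mu^{-1}{\cal L}\psi-(\D_1e_2)\psi_\xi .
\end{equation}

Next we define the level, for $m<\infty$. The asymptotic equations
\begin{equation}\label{asym}
U^\pm_{sy}=B_\pm(U^\pm,U^\pm_y,U^\pm_{yy}),\quad U^\pm(0,y)=\phi_0^\pm(y),\quad U^\pm=0\ \mbox{for }y\le-R
\end{equation}
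have unique formal solutions $U^\pm=\sum_{j\ge0}s^j\phi_j^\pm(y)$. Indeed, $(j+1)(\phi_{j+1}^\pm)'$ is the coefficient of $s^j$ on the right-hand side, which involves only $\phi_0^\pm,\dots,\phi_j^\pm$. We define
\[
J_j^\pm:=\phi_j^\pm(R),\qquad k:=\inf\{j\ge0:(J_j^+,J_j^-)\neq(0,0)\}.
\]
For example, $J_0^\pm=G$ and $J_1^\pm=\int_{-R}^RB_\pm(\phi_0^\pm,(\phi_0^\pm)',(\phi_0^\pm)'')dy$. By induction, $\phi_j^\pm$ is supported in $[-R,R]$ for $j<k$, and so is $(\phi_k^\pm)'$.

For $k,r<\infty$, the limit problem is
\begin{equation}\label{limit}
W(X,Y)=W^0(X,Y)+a\int_0^X\!\!\int_0^YW^r\,dY'dX'\qquad(X,Y\ge0),
\end{equation}
where $W^0:=G$ if $k=0$, and $W^0:=J_k^+X^k+J_k^-Y^k$ if $k\ge1$. Let $\Omega$ be the set of points $(X,Y)$ such that (\ref{limit}) has a continuous solution on $[0,X]\times[0,Y]$. This solution is unique and smooth. The set $\Omega$ contains the two axes. It is open in the quadrant, because a solution on a rectangle extends across each side by contraction in a thin strip. We put
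\[
\tau_*:=\inf\{(X+Y)/2:\ X,Y\ge0,\ (X,Y)\notin\Omega\}\in(0,\infty].
\]

The following four theorems make (\ref{main1}) and (\ref{main2}) precise. In all of them $\e$ is sufficiently small, and the constants are independent of $\e$.

\begin{thm}\label{thm1}
Let $m<\infty$, and assume that $r\ge2m-1$ or $k=\infty$. Then $T(\e)\ge c\e^{-(m-1)}$. If $m=\infty$, then $T(\e)\ge c_N\e^{-N}$ for every $N$. If $H(U,v,\mp v,\mp z,z)\equiv0$ for both signs, then $T(\e)=\infty$.
\end{thm}

\begin{thm}\label{thm2}
Assume that $r<2m-1$ and $k<\infty$. Then
\[
\liminf_{\e\to0}\e^{\kappa_k}T(\e)\ge\tau_* .
\]
\end{thm}

\begin{thm}\label{thm3}
Assume that $r<2m-1$ and $k<\infty$. Then $\tau_*=\infty$ if and only if $r$ is odd and $a<0$. In all other cases there is $\rho_0=\rho_0(H,f,g)>0$ such that
\[
\limsup_{\e\to0}\e^{\kappa_k}T(\e)\le\tau_*\qquad\mbox{for }0<\rho\le\rho_0 .
\]
\end{thm}

\begin{thm}\label{thm4}
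Let $m<\infty$ and $\phi:=\phi_0^+\not\equiv0$. Let $H$ be affine in $(u_{tx},u_{xx})$, and write $B_+(0,v,z)=b_0v^m+b_1v^{m-1}z$. Assume one of the following:
\begin{itemize}
\item[(i)] $H$ is independent of $(u_{tx},u_{xx})$, and $b_0(\phi')^{m-1}>0$ at every maximum point of $|\phi'|$;
\item[(ii)] $b_1\neq0$.
\end{itemize}
Then there is $R_0=R_0(H)>0$ such that $T(\e)\le C\e^{-(m-1)}$ whenever $R\le R_0$ and $\rho$ is small. In case (i), no restriction on $R$ is needed if $B_+=b_0v^m$. The same statements hold for $B_-$ and $\phi_0^-$.
\end{thm}

Some hypothesis is necessary in Theorem \ref{thm4}, as the dissipative term $H=-u_t^3$ shows. We do not determine the order of $T(\e)$ for the degenerate or fully nonlinear cases of Theorem \ref{thm1}, nor for the defocusing case of Theorem \ref{thm3}.

The next two corollaries show that the hierarchy is really infinite.

\begin{cor}\label{cor1}
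Let $H=u_t^m+u^r$ with $m$ odd and $m<r<2m-1$, and let $(f,g)\not\equiv0$. Then $k$ is the least $j\ge0$ for which the two integrals
\[
\int_\R(g\pm f')^{1+j(m-1)}dx
\]
are not both zero. Every value $k=0,1,\dots,\infty$ occurs. For small $\rho$, (\ref{main1}) holds with $\tau_*<\infty$ if $k<\infty$, and $c\le\e^{m-1}T(\e)\le C$ if $k=\infty$.
\end{cor}

\begin{cor}\label{cor2}
Suppose that $m=r<\infty$ and $B_\pm=aU^r$, as is the case for $H=u^r$. Then all non-trivial data have a finite level, so that (\ref{main1}) applies to all of them. If $r$ is even, then $k\le1$. If $r$ is odd, infinitely many levels occur.
\end{cor}

For $H=u^r$, and for Corollary \ref{cor1} with $k<\infty$, we shall see in Section 7 that (\ref{main1}) also holds for the maximal existence time without the restriction (\ref{rho}).

Let us compare these results with the general theory. They give $T(\e)\ge c\e^{-\min\{m-1,\kappa_k\}}$, and this exponent is non-decreasing in $m$, $r$ and $k$. We have $m\ge\alpha+1$, $r\ge\beta_0+1$ and
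\[
\kappa_0=\frac{r-1}2,\qquad\kappa_1=\frac{m(r-1)}{r+1}.
\]
Hence (\ref{general}) follows. It is improved in three ways.
\begin{itemize}
\item Terms which vanish on travelling waves play no role. For $H=u_t^2-u_x^2+u_t^5+u^7$, (\ref{general}) gives the exponent $1$. The true exponents are $3$ for $k=0$ and $15/4$ for $k=1$.
\item If $B_\pm$ are total derivatives, then $G=0$ implies $k=\infty$, and no combined effect occurs. For $H=u_x^2u_{xx}+u^4$ and $G=0$, the exponent $9/5$ in (\ref{general}) is replaced by $2$.
\item For $r<2m-1$ and $k\ge2$, the exponent $\kappa_k$ is larger than the one given by (\ref{general}).
\end{itemize}

\section{Proof of Theorem \ref{thm1}}

Let $T\ge\max\{1,R\}$, and put
\[
\om(y):=e^{-|y|}+T^{-1},\qquad\theta:=\e+\e^{m-1}T .
\]
All estimates are made in $\{\xi,\eta\ge-R,\ 0\le t\le T\}$. There $\xi$ and $\eta$ lie in $[-R,2T+R]$, and the integral of $\om$ over this interval is bounded independently of $T$. For $T'\le T$ and $w$ supported in $\{|x|\le t+R\}$, define
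\[
\|w\|_n:=\sup_{0\le t\le T'}\ \sum_{|\nu|\le n}\left(\frac{|\p^\nu w_\xi|}{\om(\xi)}+\frac{|\p^\nu w_\eta|}{\om(\eta)}\right).
\]
Integration in $x$ gives $|w|\le C\|w\|_0$. We denote the union of the two outgoing strips by
\[
S:=\{|\xi|\le R\}\cup\{|\eta|\le R\}.
\]

Let $\e^2\le\delta\le\e$. For a function $\bar u\in C^4$, we write
\[
w:=u-\bar u,\qquad E:=\bar u_{\xi\eta}-F[\bar u].
\]
We call $\bar u$ {\it admissible} with constant $C_0$ if it is supported in $S$ and satisfies, for $t\le T$,
\[
\|\bar u\|_3\le C_0\e,\quad
|\p^\nu E|\le C_0\delta\om(\xi)\om(\eta)\ \ (|\nu|\le2),\quad
|\p^\nu w|_{t=0}|\le C_0\delta\ \ (|\nu|\le3).
\]
In particular, $\bar u=0$ is admissible with $\delta=\e$.

\begin{prop}\label{apriori}
Let $\bar u$ be admissible. There is $C_1=C_1(C_0,R)$ with the following property. For every $K\ge1$ there are $\theta_K,C_K>0$ such that, if $\theta\le\theta_K$, the solution exists for $t\le T'$ and $\|w\|_2\le K\delta$, then
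\begin{gather}
|w_{\xi\eta}-V(w)+E|\le C_K\theta\delta\om(\xi)\om(\eta),\label{ap1}\\
\|w\|_2\le C_1\Big(\delta+T^2\sup_{t\le T'}|V(w)|\Big).\label{ap2}
\end{gather}
If $H$ vanishes on travelling waves, the same holds with $\theta=\e$.
\end{prop}

The proof is given in Section 5. The norm $\|w\|_2$ is continuous in $T'$, and we may assume that it is at most $C_1\delta$ for $T'=0$. It controls all derivatives of $u$ up to third order. Hence the solution exists up to time $T$ whenever (\ref{ap2}) improves the assumption $\|w\|_2\le K\delta$.

When $G=0$, we use approximate solutions of the form
\begin{equation}\label{approx}
\bar u=\e U^+(\e^{m-1}\xi,\eta)+\e U^-(\e^{m-1}\eta,\xi).
\end{equation}

\begin{lem}\label{residual}
Let $G=0$. Let $U^\pm(s,y)$ be of class $C^5$ for $|s|\le s_0\le1$, vanish for $|y|\ge R$, and satisfy $U^\pm(0,\cdot)=\phi_0^\pm$. Assume that $3\e^{m-1}T\le s_0$. Then (\ref{approx}) is supported in $S$, we have $\|\bar u\|_3\le C\e$, and $\p^\nu w=O(\e^2)$ on bounded time intervals for $|\nu|\le3$. Moreover, with ${\cal R}^\pm:=U^\pm_{sy}-B_\pm(U^\pm,U^\pm_y,U^\pm_{yy})$,
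\[
E=\e^m{\cal R}^+(\e^{m-1}\xi,\eta)+\e^m{\cal R}^-(\e^{m-1}\eta,\xi)+O\big(\e^2\om(\xi)\om(\eta)\big).
\]
The derivatives of the remainder up to second order obey the same bound.
\end{lem}

\noindent{\bf Proof.}
The first assertions follow from $\e^{m-1}\le1/T\le\om$ and (\ref{short}). Where $|\xi|,|\eta|\le R$, all terms are $O(\e^2)$. Where $|\eta|\le R<\xi$, only $U^+$ is present and $\bar u_\xi,\bar u_{\xi\xi}=O(\e^m)$. There $F[\bar u]=\e^mB_+(U^+,U^+_y,U^+_{yy})+O(\e^{m+1})$ with two derivatives, and $\e^{m+1}\le C\e^2\om(\xi)\om(\eta)$. The other strip is symmetric, and $E=0$ outside $S$.
\qed

\begin{lem}\label{exact}
If $k=\infty$, then (\ref{asym}) has $C^5$ solutions for $|s|\le s_0$, with some $s_0>0$, which vanish for $|y|\ge R$.
\end{lem}

This lemma is proved in the Appendix.

\medskip
\noindent{\bf Continuation of the proof.}
Take $T=c\e^{-(m-1)}$ and $K=4C_1$, so that $\theta=\e+c$.

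If $r\ge2m-1$, we choose $\bar u=0$ and $\delta=\e$. Then $T^2|V(w)|\le C_KT^2\e^{2m-1}=C_Kc^2\delta$.

If $k=\infty$, we choose (\ref{approx}) with the functions of Lemma \ref{exact}, and $\delta=\e^2$. By Lemma \ref{residual}, $\bar u$ is admissible with a constant independent of small $c$. Since $r\ge m$, we have $T^2|V(w)|\le C_KT^2\e^{2m}=C_Kc^2\delta$.

In both cases (\ref{ap2}) gives $\|w\|_2\le2C_1\delta$ for small $c$, so the solution exists up to time $T$. If $m=\infty$, the first argument applies with any finite integer in place of $m$. If $H$ vanishes on travelling waves, then $V=0$ and $\theta=\e$, and it applies with arbitrary $T$.
\qed

\section{Proof of Theorem \ref{thm2}}

Put $L:=\e^{-\kappa_k}$ and $\delta:=L^{-2/(r-1)}$. The definition (\ref{kappa}) and the inequalities $(r-1)/2\le\kappa_k<m-1\le r-1$ give
\begin{equation}\label{scales}
\delta=\e(\e^{m-1}L)^k,\quad\delta^{r-1}L^2=1,\quad\e^{m-1}L\to0,\quad\e^2=o(\delta),\quad\delta\le\e .
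\end{equation}
Fix $0<\tau<\tau_*$ and take $T=\tau L$. Then $\theta\to0$ as $\e\to0$. The constants in this section may depend on $\tau$.

\medskip
\noindent{\bf The approximate solution.}
If $k=0$, we take $\bar u=0$. If $k\ge1$, we take (\ref{approx}) with $U^\pm=\sum_{j<k}s^j\phi_j^\pm$. Then ${\cal R}^\pm$ is a polynomial in $s$, supported in $|y|\le R$, and
\[
{\cal R}^\pm=-ks^{k-1}(\phi_k^\pm)'(y)+O(s^k).
\]
We have $|s|\le C\e^{m-1}L$ and $\e^m(\e^{m-1}L)^{k-1}=\delta/L$. By Lemma \ref{residual} and (\ref{scales}), $\bar u$ is admissible and
\begin{equation}\label{E}
E=-\frac{k\delta}L\left\{\Big(\frac\xi L\Big)^{k-1}(\phi_k^+)'(\eta)+\Big(\frac\eta L\Big)^{k-1}(\phi_k^-)'(\xi)\right\}+o(\delta)\om(\xi)\om(\eta).
\end{equation}

We assume for $t\le T'\le T$ that
\begin{equation}\label{boot}
|w|\le M\delta,\qquad\|w\|_2\le K\delta,
\end{equation}
where $M$ is chosen below. Then $|V(w)|\le CM^r\delta L^{-2}$. So (\ref{ap2}) improves the second inequality if $K$ is large in terms of $M$. It remains to improve the first. In what follows, $o(\cdot)$ refers to $\e\to0$ with $M$ and $K$ fixed, uniformly in $T'$.

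\medskip
\noindent{\bf The estimate in the strips.}
Let $|\eta|\le R$, and integrate (\ref{ap1}) in $\xi$ starting from $t=0$. The term $V(w)$ contributes $O(\delta/L)=o(\delta)$, and $E$ contributes at most $CC_0\delta$. Hence $|w_\eta|\le C\delta$ with $C$ independent of $M$ and $K$. One more integration, and the same argument for $|\xi|\le R$, give $|w|\le C_2\delta$ in $S$, with $C_2$ independent of $M$ and $K$. We now fix
\[
M:=C_2+1+\max_{X+Y\le2\tau}|W| .
\]

\noindent{\bf The estimate in the interior.}
Let $\xi,\eta\ge R$. We integrate (\ref{ap1}) in $\eta$ from $-R$. Using (\ref{E}) and $\int(\phi_k^+)'dy=J_k^+$, we obtain
\begin{equation}\label{wxi}
w_\xi=\frac\delta LW^0_X\Big(\frac\xi L,\frac\eta L\Big)+a\int_R^\eta w^r\,d\eta'+o(\delta)\om(\xi).
\end{equation}
This also holds for $k=0$, where $E=0$ and $W^0$ is constant. The symmetric formula holds for $w_\eta$. By (\ref{short}), the value of $w$ at $\xi=\eta=R$ is $\delta W^0(0,0)+o(\delta)$. Therefore $W_\e(X,Y):=\delta^{-1}w|_{\xi=LX,\,\eta=LY}$ satisfies
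\[
W_\e=W^0+a\int_{R/L}^X\int_{R/L}^YW_\e^r\,dY'dX'+o(1)\qquad(X,Y\ge R/L).
\]
Subtract (\ref{limit}) and use $|W_\e|,|W|\le M$. Gronwall's inequality gives $W_\e-W=o(1)$ uniformly. Together with the estimate in the strips, this improves the first inequality of (\ref{boot}). Thus $T(\e)\ge\tau L$ for small $\e$, and Theorem \ref{thm2} follows.
\qed

We record a consequence for later use. Let ${\cal K}$ be a compact subset of $\{X,Y>0,\ X+Y<2\tau_*\}$. On $L{\cal K}$ we have $\bar u=0$ and $\om(\xi),\om(\eta)\le C/L$. So (\ref{boot}) and (\ref{wxi}) give
\begin{equation}\label{conv}
\delta^{-1}u(L\,\cdot)\to W\ \mbox{ in }C^1({\cal K}),\qquad
|\p^\nu u|\le C_{\cal K}\delta/L\ \mbox{ on }L{\cal K}\quad(1\le|\nu|\le3).
\end{equation}

\section{Proof of Proposition \ref{apriori}}

Let $\psi=\p^\nu w$ with $|\nu|\le2$. We differentiate the equation $w_{\xi\eta}=F[u]-F[\bar u]-E$ and write the result as
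\[
{\cal L}\psi=-\p^\nu E+\chi_\nu V(w)+{\cal E}_\nu,
\]
where $\chi_0=1$ and $\chi_\nu=0$ for $\nu\ne0$. We claim that
\begin{equation}\label{error}
|{\cal E}_\nu|\le C_K\theta\delta\om(\xi)\om(\eta)
\end{equation}
and that
\begin{equation}\label{speeds}
|e_1|+|\p e_1|\le C_K\theta\om(\xi),\qquad|e_2|+|\p e_2|\le C_K\theta\om(\eta).
\end{equation}

For (\ref{speeds}), note that every term of $F_Q$ either contains $p$ or $P$, or is of degree at least $m-1$. Hence
\[
|F_Q|+|\p F_Q|\le C_K\{\e\om(\xi)+\e^{m-1}\}\le C_K\theta\om(\xi).
\]
The estimate for $F_P$ is symmetric.

For (\ref{error}), we apply $\p^\nu$ to the terms (N) and (M) by Leibniz' rule, both for $u$ and for $\bar u$. We expand the difference by exchanging one factor at a time, starting with the factor of highest order. The only fourth derivatives of $w$ which arise are those in $F_P[u]\psi_{\xi\xi}+F_Q[u]\psi_{\eta\eta}$, and these belong to ${\cal L}\psi$. For $|\nu|\le1$, the same two terms satisfy the bound in (\ref{error}) by (\ref{speeds}). Each remaining product contains a factor coming from $w$, and all its factors are controlled by $\|w\|_2\le K\delta$ and $\|\bar u\|_3\le C_0\e$. A product coming from (N) carries both weights, and is bounded by $C_K\e\delta\om(\xi)\om(\eta)$. A product coming from (M) carries at least one weight, and is bounded by
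\begin{equation}\label{M}
C_K\e^{m-1}\delta\{\om(\xi)+\om(\eta)\}\le2C_K\e^{m-1}T\delta\om(\xi)\om(\eta).
\end{equation}

It remains to treat $V(u)-V(\bar u)$. Since $r\ge m$, the function $V$ is $u^m$ times a smooth function. For $\nu\neq0$, every term of $\p^\nu V(u)$ contains a derivative of $u$, so (\ref{M}) applies again. For $\nu=0$, the function $V(u)-V(\bar u)-V(w)$ is bounded by $C_K\e^{m-1}\delta$ and vanishes outside $S$. Since $\om(\xi)+\om(\eta)\ge e^{-R}$ in $S$, it is also bounded as in (\ref{M}). This proves (\ref{error}). The case $\nu=0$, together with (\ref{speeds}), gives (\ref{ap1}).

Put $\Lambda:=\delta+T^2\sup|V(w)|$, and choose $\theta_K$ so small that $C_K\theta$ is small for each of the constants $C_K$ in this proof. Since $T^2\om(\xi)\om(\eta)\ge1$, we obtain from (\ref{factor}), (\ref{error}) and (\ref{speeds}) that
\[
|\D_2\D_1\psi|\le C\Lambda\om(\xi)\om(\eta),
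\]
where $C$ depends only on $C_0$. Follow an integral curve of $\D_2$ backward until it reaches $t=0$ or the boundary of $\{|x|\le t+R\}$. Along this curve, $\xi$ varies by at most $C_K\theta\int\om\,d\eta\le1$. Hence $\om(\xi)$ varies by a factor of at most $e$. At the end point, $|\D_1\psi|\le C\delta\om(\xi)$. Integration in $\eta$ yields $|\D_1\psi|\le C\Lambda\om(\xi)$, and therefore
\[
|\psi_\xi|\le|\D_1\psi|+|e_1\psi_\eta|\le C\Lambda\om(\xi).
\]
Here $C$ depends only on $C_0$ and $R$. The estimate for $\psi_\eta$ is symmetric, so (\ref{ap2}) holds.

If $H$ vanishes on travelling waves, then $V$ and the terms (M) are absent. In this case the quantity $\e^{m-1}T$ never appears.
\qed

\section{Proofs of Theorem \ref{thm3} and Theorem \ref{thm4}}

We first describe the earliest singularity of the limit problem. Then we show that the full equation follows this singularity until $u$ is no longer small. We write $t=(X+Y)/2$ and $x=(X-Y)/2$ also for the limit problem. Replacing $u$ by $-u$ replaces $(W,a)$ by $(-W,(-1)^{r+1}a)$.

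\begin{prop}\label{goursat}
We have $\tau_*=\infty$ if and only if $r$ is odd and $a<0$. Suppose that $\tau_*<\infty$. Then, after replacing $u$ by $-u$ if necessary, we have $a>0$, and there is a point $Z_*=(X_*,Y_*)$ with $X_*,Y_*>0$ and $X_*+Y_*=2\tau_*$ such that
\begin{equation}\label{infinite}
W,\ W_X,\ W_Y\to+\infty\qquad\mbox{as }(X,Y)\to Z_*,\ X+Y<2\tau_* .
\end{equation}
\end{prop}

The proof uses the following result of Merle and Zaag \cite[Corollary 4]{MZ07}, which is also recalled in \cite[Section 1.1]{MZ12}.

\medskip
{\it Let $h$ solve $h_{tt}-h_{xx}=|h|^{r-1}h$ with data in $H^1\times L^2$, and let $(x_0,t_0)$ lie on its blow-up curve. Suppose that $h$ is defined on $\{t_1\le t<t_0-\sigma|x-x_0|\}$ for some $0<\sigma<1$ and $t_1<t_0$. Then, as $t\to t_0$,
\[
(t_0-t)^{2/(r-1)}h(x_0+y(t_0-t),t)\to\pm C(1+d_0y)^{-2/(r-1)}\quad\mbox{in }H^1_{\rm loc}(-1,1)
\]
for some $C>0$ and $|d_0|<1$.}

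\medskip
\noindent{\bf Proof of Proposition \ref{goursat}.}
If $\tau_*<\infty$, there is a point $Z_*\notin\Omega$ with $X_*+Y_*=2\tau_*$, and it lies off the axes. The solution is unbounded on $[0,X_*)\times[0,Y_*)$, since otherwise (\ref{limit}) would extend it continuously to the closed rectangle.

\smallskip
{\it Step 1. The defocusing case.}
Let $r$ be odd and $a<0$. Integrating $\p_Y(W_X^2)=\frac{2a}{r+1}\p_X(W^{r+1})$ over a rectangle, we bound $\int_0^XW_X^2(X',Y)dX'$ in terms of $W^0$. So $W$ is bounded on bounded subsets of $\Omega$, and $\tau_*=\infty$.

\smallskip
{\it Step 2. Blow-up in the other cases.}
We may assume that $a>0$. By symmetry we may also assume that $W(X,0)=JX^k$ with $J\ne0$, and that $J>0$ if $r$ is odd. Suppose that $\Omega$ is the whole quadrant. Since
\[
W_Y(X,0)=W^0_Y(0,0)+a\int_0^X(JX'^k)^rdX'\to+\infty,
\]
there are $X_0,Y_0>0$ such that $W_Y>0$ on $\{X_0\}\times[0,Y_0]$. If $r$ is odd, we choose $Y_0$ so small that also $W>0$ there. In this case, for $X\ge X_0$ and $Y\le Y_0$,
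\[
W=W(X_0,Y)+J(X^k-X_0^k)+\int_{X_0}^X\!\int_0^Y(aW^{r-1})W\,dY'dX' .
\]
This is a linear Volterra equation with a non-negative kernel, so $W>0$. Thus, for either parity of $r$, we have $W_{XY}=a|W|^r$ in this half-strip.

Take $0\not\equiv\chi\in C_0^\infty(0,Y_0)$ and put $I(X):=\int\chi^2W_YdY=-2\int\chi\chi'WdY$. Then $I(X_0)>0$. Since $r\ge2$, H\"older's inequality gives
\[
I'=a\int\chi^2|W|^rdY\ge c|I|^r .
\]
Hence $I$ blows up at a finite $X$, which is a contradiction.

\smallskip
{\it Step 3. We may assume that $W^r\ge0$ near $Z_*$.}
This is clear for even $r$. Let $r$ be odd. If $J_k^+J_k^-\ge0$, then $W$ has a constant sign, by the positivity argument of Step 2.

Let $J_k^+J_k^-<0$. Equation (\ref{limit}) keeps its form under the boosts $(X,Y)\mapsto(\lambda X,Y/\lambda)$. In suitably boosted variables, and up to the sign of $W$, we have $W^0=J(X^k-Y^k)$ with $J>0$. By uniqueness, $W(Y,X)=-W(X,Y)$. Hence
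\[
W=J(X^k-Y^k)+a\int_Y^X\!\!\int_0^YW^r\,dY'dX'\qquad(X\ge Y),
\]
and so $W\ge0$ for $X\ge Y$. In the original variables, this means that $W$ vanishes on a timelike line $\Gamma$ and has a constant sign on each side of it.

It suffices to show that $Z_*\notin\Gamma$. Write $Z_*$ as $(x,t)=(x_*,\tau_*)$. For small $d>0$, extend the Cauchy data of $W$ on the segment $\{t=\tau_*-d,\ |x-x_*|\le4d\}$ to compactly supported smooth data. The corresponding solution of $h_{tt}-h_{xx}=4ah^r$ equals $W$ on $\{\tau_*-d\le t<\tau_*-|x-x_*|/2\}$, and it blows up at $Z_*$. By the theorem quoted above, it cannot vanish on a timelike line ending at $Z_*$. So $Z_*\notin\Gamma$. (The theorem is used in a similar way for odd data in \cite{MZ12}.)

\smallskip
{\it Step 4. Proof of (\ref{infinite}).}
For small $d>0$, we have $W_{XY}=a|W|^r$ in
\[
\Pi:=\big([X_*-d,X_*+d/2]\times[Y_*-d,Y_*+d/2]\big)\cap\{X+Y<2\tau_*\}.
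\]
The left and lower sides of $\Pi$ are compact subsets of $\Omega$. Hence $W_X,W_Y,W\ge-C$ in $\Pi$. If $Z',Z\in\Pi$ and $Z'\le Z$ in both coordinates, it follows that
\[
W(Z')\le W(Z)+C,\qquad|W(Z')|^r\le C(1+|W(Z)|^r).
\]
Since $W_X=O(1)+a\int_{Y_*-d}^Y|W|^rdY'$, we also have $W_X(Z')\le C(1+\max\{W_X(Z),0\})$, and the same holds for $W_Y$.

Now $W$ is unbounded above in $\Pi\cap\{X<X_*,\ Y<Y_*\}$. Therefore $W_X$ and $W_Y$ are unbounded above there as well. For each point $Z'$ of this set, all $Z\in\Pi$ close enough to $Z_*$ satisfy $Z\ge Z'$. This proves (\ref{infinite}).
\qed

\begin{prop}\label{stable}
Let $r<2m-1$, $a>0$ and $\gamma:=(r+1)/2$. For every $N\ge1$ there are $\rho_0,c_0>0$ with the following property. Let $u$ be a smooth solution of (\ref{null}), satisfying (\ref{rho}) with $\rho\le\rho_0$, in
\[
\Delta:=\{t_0\le t\le t_1,\ |x-x_0|\le2(t_2-t)\},\qquad t_0<t_1\le t_2 .
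\]
Suppose that on the base $t=t_0$,
\begin{equation}\label{base}
u>0,\qquad u_\xi,u_\eta\ge N^{-1}u^\gamma,\qquad|\p^\nu u|\le Nu^\gamma\quad(1\le|\nu|\le3).
\end{equation}
Then $u>0$ and $u_t\ge c_0u^\gamma$ in $\Delta$.
\end{prop}

\noindent{\bf Proof.}
Put $\pi_1:=\sqrt{\gamma/a}\,u^{-\gamma}u_\xi$ and $\pi_2:=\sqrt{\gamma/a}\,u^{-\gamma}u_\eta$. Choose $K=K(N,a,r)$ such that $|\log\pi_i|\le K$ on the base. We show that
\begin{equation}\label{box}
|\log\pi_i|<K+u^{1/4}\quad(i=1,2),\qquad|\p^\nu u|<4Nu^\gamma\quad(|\nu|=2,3)
\end{equation}
holds throughout $\Delta$, which implies the proposition. Consider the first time at which (\ref{box}) fails. Up to this time $u_t>0$, so $u$ stays positive. All backward curves used below remain in $\Delta$ until they reach the base. The constants below depend only on $N$ and $F$.

Since $r$ and $m$ are integers, we have $m-1\ge r/2$. The terms (N) and (M) are therefore $O(u^{2\gamma}+u^{m-1+\gamma})=O(u^{r+1/2})$. The same bound holds for their derivatives up to second order, apart from the terms of highest order in ${\cal L}$, and for the first and second derivatives of $V(u)$. Thus
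\begin{equation}\label{small}
F[u]=au^r\{1+O(u^{1/2})\},\qquad{\cal L}\p^\nu u=O(u^{2\gamma-1/2})\quad(|\nu|=1,2).
\end{equation}

From the first formula we obtain
\[
\p_\eta\log\pi_1=\sqrt{a\gamma}\,u^{\gamma-1}\{\pi_1^{-1}-\pi_2+O(u^{1/2})\},
\]
while $\p_\eta(u^{1/4})\ge cu^{\gamma-3/4}$. Suppose that $\log\pi_1=K+u^{1/4}$ at a point of first failure. Then $\pi_2\ge\pi_1^{-1}$ there, so that
\[
\p_\eta(\log\pi_1-u^{1/4})\le Cu^{\gamma-1/2}-cu^{\gamma-3/4}<0
\]
if $\rho_0$ is small. Hence (\ref{box}) already failed earlier, which is a contradiction. If $\log\pi_1=-K-u^{1/4}$, then $\pi_2\le\pi_1^{-1}$ and $\p_\eta(\log\pi_1+u^{1/4})>0$, which is again a contradiction. The argument for $\pi_2$ is symmetric.

Next, let $\psi=\p^\nu u$ with $|\nu|=1,2$. We have $e_i=O(u)$ and $\p e_i=O(u^\gamma)$. In particular, $\D_2u\ge cu^\gamma$. By (\ref{factor}) and (\ref{small}),
\[
|\D_2\D_1\psi|\le Cu^{\gamma-1/2}\D_2u .
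\]
We integrate along $\D_2$ from the base. Since $u$ increases along this curve, we get $|\D_1\psi|\le2Nu^\gamma+Cu^{\gamma+1/2}$. Hence $|\psi_\xi|\le3Nu^\gamma$ for small $\rho_0$, and similarly $|\psi_\eta|\le3Nu^\gamma$. So the second part of (\ref{box}) cannot fail either.
\qed

\noindent{\bf Proof of Theorem \ref{thm3}.}
By Proposition \ref{goursat}, only the upper bound remains to be proved, and we may assume (\ref{infinite}) with $Z_*$ at $(x,t)=(x_*,\tau_*)$. Fix $d>0$ so small that the segment
\[
{\cal K}:=\{t=\tau_*-d,\ |x-x_*|\le4d\}
\]
lies in $\{X,Y>0\}$ and $W,W_X,W_Y\ge2$ on it. Since $\delta/L=\delta^\gamma$, (\ref{conv}) shows that (\ref{base}) holds on $L{\cal K}$ for small $\e$, with $N$ independent of $\e$. Let $\rho_0$ and $c_0$ be given by Proposition \ref{stable}.

Let $0<d'<d$, and suppose that $T(\e)>(\tau_*+d')L$. We apply Proposition \ref{stable} with base $L{\cal K}$, $t_1=(\tau_*+d')L$ and $t_2=(\tau_*+d)L$. This gives $u_t\ge c_0u^\gamma$ on the line $x=Lx_*$. Let $\Lambda>0$ be arbitrary. By (\ref{infinite}) and (\ref{conv}), there is $\tau\in(\tau_*-d,\tau_*)$ such that
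\begin{equation}\label{large}
u(Lx_*,L\tau)\ge\Lambda\delta\qquad\mbox{for small }\e .
\end{equation}
The differential inequality then shows that the remaining time is at most
\[
\frac{(\Lambda\delta)^{1-\gamma}}{c_0(\gamma-1)}=\frac{\Lambda^{1-\gamma}}{c_0(\gamma-1)}L .
\]
This is less than $d'L$ if $\Lambda$ is large, a contradiction. Hence $T(\e)\le(\tau_*+d')L$ for small $\e$. Since $d'$ is arbitrary, the theorem follows.
\qed

\noindent{\bf Proof of Theorem \ref{thm4}, case (i).}
For $\xi\ge R$, put $n(\xi):=\max_{|\eta|\le R}|q|\le\rho$. Since $u=p=0$ on $\eta=-R$, we have $|u|\le2Rn$ and $|p_\eta|\le C(n^m+|p|)$ for $|\eta|\le R$. Hence $|p|\le Cn^m$ and
\[
q_\xi=B_+(u,q,0)+O(n^{m+1}).
\]
If $R$ is small, or if $B_+=b_0v^m$, we obtain for small $\rho$ that
\[
|q_\xi-b_0q^m|\le\tfrac12|b_0|n^m .
\]
If $m$ is odd, the hypothesis means that $b_0>0$, and so $n'\ge\frac12b_0n^m$ almost everywhere. If $m$ is even, we may assume that $b_0>0$. Then $\max q>\max(-q)$ at $\xi=R$, by (\ref{short}). This inequality persists, because at a first point of equality the left side would be increasing and the right side decreasing. So again $n'\ge\frac12b_0n^m$. Since $n(R)\ge c\e$, we conclude that $T(\e)\le C\e^{-(m-1)}$.
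\qed

\noindent{\bf Proof of Theorem \ref{thm4}, case (ii).}
Here $F=F_PP+F_QQ+F_0$, where $F_P,F_Q,F_0$ depend only on $(u,p,q)$. The equation gives
\begin{equation}\label{riemann}
\D_1q-e_2\D_1p=F_0/\mu,\qquad\D_2p-e_1\D_2q=F_0/\mu .
\end{equation}
By rescaling $\e$, we may assume that $\max|\phi'|=1$. Let $R\le1$. The constants $C$ below depend only on $H$, and $\e$ is small in terms of the data. Since $\phi'(\pm R)=0$, there are $-R\le y_1<y_2\le R$ with
\[
b_1\{\phi'(y_2)^{m-1}-\phi'(y_1)^{m-1}\}=|b_1| .
\]
Let $\eta=\eta_y(\xi)$ be the integral curve of $\D_1$ through $(\xi,\eta)=(3R,y)$. Put $\xi_*:=3R+6R|b_1|^{-1}\e^{-(m-1)}$, and suppose that $T(\e)>\xi_*$. We work in
\[
\Sigma:=\{\xi\ge3R,\ -R\le\eta\le\eta_{y_2}(\xi),\ t\le\xi_*\},
\]
in which $\xi\le CR\e^{-(m-1)}$. We use a continuity argument in $t$, with the assumptions $|u|,|p|,|q|\le2\e$ and $\eta\le1$.

A backward integral curve of $\D_2$ starting in $\Sigma$ reaches $\eta=-R$, where $p=0$. It can leave $\Sigma$ only into $\{2R\le\xi\le3R,\ |\eta|\le R\}$, where our assumptions hold by (\ref{short}). We have
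\[
|e_1|\le C(|p|+\e^{m-1}),\qquad|F_0|\le C(\e^m+\e|p|),\qquad|\D_2q|\le C\rho .
\]
So (\ref{riemann}) gives $|\D_2p|\le C(|p|+\e^{m-1})$, whence $|p|\le C(\eta+R)\e^{m-1}$. It follows successively that
\[
|e_1|\le C\e^{m-1},\qquad\eta\le CR,\qquad|p|\le CR\e^{m-1},\qquad|u|\le CR\e .
\]

Let $\Psi(u,p,q)$ solve $\Psi_p+e_2\Psi_q=0$ with $\Psi(u,0,q)=q$. Then $\Psi-q$ and $\Psi_u$ are $O(|p|)$. By (\ref{riemann}),
\[
\D_1\Psi=\Psi_u\D_1u+\Psi_qF_0/\mu=O(\e^m).
\]
Hence $|q-\e\phi'(y)|\le CR\e$ on the curve $\eta_y$. For small $R$, these bounds close the continuity argument. They also give
\[
\eta_y'=-e_1=-\e^{m-1}\{b_1\phi'(y)^{m-1}+O(R)\}.
\]
Thus $(\eta_{y_2}-\eta_{y_1})'\le-\frac12|b_1|\e^{m-1}$, and the two curves meet before $\xi=\xi_*$. This is impossible for a smooth vector field, so $T(\e)\le\xi_*$.

The statements for $B_-$ and $\phi_0^-$ follow by the reflection $x\mapsto-x$.
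\qed

\section{Proofs of Corollary \ref{cor1} and Corollary \ref{cor2}}

\noindent{\bf Proof of Corollary \ref{cor1}.}
We have $B_\pm=v^m/4$, so $v=U_y^\pm$ solves $v_s=v^m/4$. It follows that
\[
(\phi_j^\pm)'=c_j\{(\phi_0^\pm)'\}^{1+j(m-1)}\qquad\mbox{with }c_j>0 .
\]
Since $(\phi_0^\pm)'(y)=\frac12(g\mp f')(\mp y)$, this gives the formula for $k$. The lifespan estimates follow from Theorems \ref{thm1}--\ref{thm4}.

We obtain $k=\infty$ by taking $f=0$ and $g$ odd. For a given finite $k$, solve the Vandermonde system
\[
\sum_{i=1}^{k+1}\mu_i\,i^{j(m-1)}=\left\{\begin{array}{ll}0&(0\le j<k),\\1&(j=k).\end{array}\right.
\]
Take a non-zero function $0\le\chi\in C_0^\infty(\R)$, and set $f=0$ and
\[
g(x)=\sum_{\mu_i\ne0}i\,({\rm sgn}\,\mu_i)\,\chi\Big(\frac{i(x-x_i)}{|\mu_i|}\Big),
\]
where the $x_i$ are chosen so that the supports are disjoint. Since $1+j(m-1)$ is odd, $\int g^{1+j(m-1)}dx$ is a positive multiple of $\sum_i\mu_i\,i^{j(m-1)}$. So these data have level $k$.
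\qed

\noindent{\bf Proof of Corollary \ref{cor2}.}
One of $\phi_0^\pm$ is non-zero, and we call it $\phi$. If $r$ is even, the corresponding $J_1$ equals $a\int_{-R}^R\phi^rdy\neq0$.

Let $r$ be odd, and suppose that $k=\infty$. Equation (\ref{asym}) is the polynomial ordinary differential equation
\[
v_s=aU^r,\qquad U=\int_{-R}^yv\,dy',
\]
in $C[-R,R]$. Its solution is analytic in $s$, so $k=\infty$ implies $U(s,R)\equiv0$. Then $\frac d{ds}\int v^2dy=2a\int U^rU_y\,dy=0$. Hence $U$ is bounded and the solution exists for all $s$. Moreover,
\[
\frac d{ds}\int U^{r+1}dy=\frac{r+1}a\int U_{sy}U_s\,dy=0,
\]
and therefore
\[
\frac d{ds}\int yv^2dy=-\frac{2a}{r+1}\int U^{r+1}dy=-\frac{2a}{r+1}\int\phi^{r+1}dy\neq0 .
\]
This contradicts the bound $|\int yv^2dy|\le R\int(\phi')^2dy$. Hence $k<\infty$.

Finally, take $g=-f'$, so that $\phi_0^-=0$ and $J_0^+=0$. Each $J_j^+$ is an odd continuous function of $f$ on every finite dimensional subspace of $C_0^\infty(-R,R)$. By the Borsuk--Ulam theorem, for every $n$ there is $f\not\equiv0$ with $J_1^+=\dots=J_n^+=0$. The level of these data is finite and larger than $n$.
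\qed

\noindent{\bf Removal of the restriction (\ref{rho}).}
Let $H=u^r$, or let $H$ be as in Corollary \ref{cor1}, and let $k<\infty$. The lower bound for the maximal existence time is contained in Theorem \ref{thm2}. For the upper bound, we use the triangle in the proof of Theorem \ref{thm3}. We have $H\ge u^r$ wherever $u,u_\xi,u_\eta\ge0$. So the positivity of $u,u_\xi,u_\eta$ on the base persists as long as the solution exists. Let $(\xi_1,\eta_1)$ be the point in (\ref{large}). In its future within the triangle,
\[
u\ge\Lambda\delta+\frac14\int_{\xi_1}^\xi\!\int_{\eta_1}^\eta u^r\,d\eta'd\xi' .
\]
After rescaling, $u/(\Lambda\delta)$ dominates all Picard iterates of (\ref{limit}) with $W^0=1$ and $a=1/4$. By Proposition \ref{goursat}, the solution therefore blows up within the additional time $C\Lambda^{-(r-1)/2}L$. Since $\Lambda$ is arbitrary, (\ref{main1}) holds for the maximal existence time.

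\section*{Appendix}

Here we prove Lemma \ref{exact}, dropping the sign $\pm$. Let $I=[-R-1,R+1]$. For functions $y,v,z$ of $s$ and $\zeta\in I$, consider the characteristic system
\[
\dot y=-B_z,\qquad\dot v=B-zB_z,\qquad\dot z=vB_U+zB_v,\qquad
U:=\int_{-R-1}^\zeta v\,y_\zeta\,d\zeta',
\]
with $(y,v,z)=(\zeta,\phi_0',\phi_0'')$ at $s=0$. The dot denotes $\p_s$ at fixed $\zeta$, and $B$ is evaluated at $(U,v,z)$. For every $n\ge1$, this is a polynomial ordinary differential equation in the Banach space $C^n(I)^3$. So it has a unique solution for $|s|\le s_n$, which is analytic in $s$ and satisfies $y_\zeta\ge1/2$.

The function $\Theta:=v_\zeta-zy_\zeta$ satisfies $\dot\Theta=B_v\Theta$ and vanishes at $s=0$, so $\Theta\equiv0$. In the variables $(s,y)$ we therefore have
\[
U_y=v,\qquad U_{yy}=z,\qquad U_{sy}=\dot v-z\dot y=B .
\]
For $\zeta\le-R$ the system is closed. Since $B$ has degree $m\ge2$, its solution there is $y=\zeta$, $v=z=0$. Thus $U$ solves (\ref{asym}). As $n$ is arbitrary, the Taylor coefficients of $U(s,y)$ at $s=0$ are the functions $\phi_j$.

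Since $k=\infty$, all $\phi_j$ vanish to infinite order at $y=R$. Hence the analytic function $s\mapsto U|_{\zeta=R}$ has zero Taylor series, and it vanishes identically. The system is then closed for $\zeta\ge R$ as well, and its solution there is $y=\zeta$, $v=z=0$. So $U$ vanishes for $|y|\ge R$. Taking $n=6$ completes the proof.
\qed

\end{document}
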